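\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[$Q$-multiplicity-free skew Schur $Q$-functions]{A short proof of the classification of $Q$-multiplicity-free skew Schur $Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schure's classification of the $Q$-multiplicity-free skew Schur $Q$-functions.
Both directions are derived from one monotonicity property of the shifted Littlewood-Richardson coefficients.
\end{abstract}

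\maketitle

\section{Introduction}
Schur $Q$-functions describe the spin characters of the symmetric groups and the Schubert calculus of maximal orthogonal Grassmannians, much as Schur functions describe ordinary characters and ordinary Grassmannians.
For both families one can ask which products and which skew functions expand without multiplicities.
For Schur functions, products were treated by Stembridge \cite{Stembridge2}, and skew functions by Gutschwager \cite{Gutschwager} and by Thomas and Yong \cite{ThomasYong}.
Bessenrodt \cite{Bessenrodt} settled the case of products of Schur $P$-functions, and Shaw and van Willigenburg \cite{ShawvW} that of the Schur expansion of a $P$-function.
Thomas and Yong remark in \cite[Section 1.2]{ThomasYong} that their method extends to shifted shapes, but they omit the statements and proofs.
The skew Schur $Q$-functions were classified by Schure \cite{Schure}.
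His proof uses the shifted Littlewood-Richardson rule of \cite{Stembridge}: it constructs two tableaux of equal content for each of a long list of families of diagrams, and then proves uniqueness of tableaux for each remaining family.

Here we prove Schure's theorem in full, without constructing any tableau.
We show that the largest multiplicity cannot increase when the $k$th row and the $k$th column of a shifted diagram are deleted together, and that the outer and inner shapes may even lose different rows and columns.
Deleting reduces every excluded diagram to one of four small ones.
Inserting pulls the remaining diagrams apart, after which their multiplicities come down to Pieri's rule and one computation with three boxes.
Besides textbook properties of symmetric functions and Schubert cells, we use only Pragacz's interpretation of the coefficients as intersection numbers and Kleiman's transversality theorem.
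No result of \cite{Schure} is assumed.

Reducing to small cases by removing rows and columns is the strategy of \cite{Stembridge2,Gutschwager,ThomasYong}.
For shifted shapes, inequalities for particular insertions appear in \cite{Bessenrodt}, \cite[Section 2]{ShawvW} and \cite[Section 3]{Schure}.
The gain in our version is that it puts no condition on the position of the deleted boxes or on the constituent under consideration.
Its proof uses the tangent space method of Belkale \cite{Belkale} and of Purbhoo and Sottile \cite{PurbhooSottile}.

Section 2 fixes notation and states the facts we quote.
Section 3 contains the deletion inequality and a formula for the coefficients of diagrams that have been pulled apart.
In Section 4 we first find the multiplicities, then show that there are no others, and finally state the classification as Theorem \ref{main}.

\section{Preliminaries}

\subsection{Partitions, diagrams and lines}
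Let $DP$ be the set of partitions with distinct parts.
We write $|\lambda|$ for the size and $\ell(\lambda)$ for the length of $\lambda$, and put $\lambda_1=0$ if $\lambda=\emptyset$.
We draw the shifted \textbf{diagram} of $\lambda\in DP$ one column further to the right than is customary:
$$D_\lambda=\{(i,j)\mid 1\le i\le \ell(\lambda),\ i<j\le i+\lambda_i\}.$$
The diagrams are thus the finite subsets of $\{(i,j)\mid 1\le i<j\}$ that are closed under moving up or left inside this set.
We write $\mu\subseteq\lambda$ if $D_\mu\subseteq D_\lambda$, and then $D_{\lambda/\mu}=D_\lambda\setminus D_\mu$.
This skew diagram is \textbf{basic} if $\ell(\mu)<\ell(\lambda)$ and if $\mu_i<\lambda_i$ and $\mu_i\le\lambda_{i+1}+1$ for all $i\le\ell(\mu)$.
We need only the following consequence of being basic:
\begin{equation}\label{weak}
\mu\subseteq\lambda,\qquad \mu_1<\lambda_1,\qquad \ell(\mu)<\ell(\lambda).
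\end{equation}

The \textbf{staircases} are $\delta_w=(w,w-1,\ldots,1)$ for $w\ge0$.
For $\beta\subseteq\delta_w$ let $\delta_w\setminus\beta$ be the partition whose parts are those of $\delta_w$ that are not parts of $\beta$.
A \textbf{corner} of $\lambda$ is a box of $D_\lambda$ with no box to its right or below it.
As in \cite{Schure}, the partitions with one and with two corners are denoted by
\begin{align*}
[a,b]&=(a+b-1,\ldots,b),\\
[a,b,c,d]&=(a+b+c+d-1,\ldots,b+c+d,\ c+d-1,\ldots,d),
\end{align*}
where $a,b,c,d\ge1$ and the dots stand for consecutive integers.
In particular, $[w,1]=\delta_w$.

\begin{Def}
\textbf{Line} $k$ consists of the positions $(i,j)$, $i<j$, with $i=k$ or $j=k$.
Let $K$ be a set of positive integers.
Keep the boxes of $D_\lambda$ with both coordinates in $K$, and renumber the elements of $K$ as $1,2,\ldots$ in increasing order.
The result is the diagram of a partition in $DP$, the \textbf{restriction} $\lambda|_K$.
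\textbf{Deleting} line $k$ means restricting to all other lines.
\end{Def}

\begin{Ex}\label{groups}
Let $\lambda=[a,b,c,d]$, and divide the lines $1,\ldots,a+b+c+d$ into four consecutive \textbf{groups} of sizes $a,c,d,b$, in this order.
For $i<j$ in this range, $(i,j)$ is a box exactly if $i$ is in the first group, or $i$ is in the second and $j$ is in the second or third.
Keeping $a',c',d',b'\ge1$ lines of the respective groups therefore gives $[a',b',c',d']$.
Deleting the lines $a+1$ and $a+2$ of $[a,b,1,1]$ gives $[a,b]$.
\end{Ex}

\subsection{Skew Schur $Q$-functions}
The function $Q_{\lambda/\mu}$ is the generating function, by content, of the fillings of $D_{\lambda/\mu}$ with letters $1'<1<2'<2<\cdots$ that increase weakly along rows and columns, repeat no marked letter in a row, and repeat no unmarked letter in a column.
It is unchanged by translating the diagram, and it factors if the diagram consists of two pieces with no common row or column.
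Put $Q_\lambda=Q_{\lambda/\emptyset}$ and $P_\lambda=2^{-\ell(\lambda)}Q_\lambda$.
By \cite[Section 8]{Stembridge}, the same nonnegative integers appear in
$$Q_{\lambda/\mu}=\sum_{\nu\in DP}f^\lambda_{\mu\nu}Q_\nu\qquad\text{and}\qquad P_\mu P_\nu=\sum_{\lambda\in DP}f^\lambda_{\mu\nu}P_\lambda .$$
So $f^\lambda_{\mu\nu}=f^\lambda_{\nu\mu}$, and this number vanishes unless $\mu,\nu\subseteq\lambda$ and $|\lambda|=|\mu|+|\nu|$.
We set
$$m(\lambda/\mu)=\max_\nu f^\lambda_{\mu\nu}$$
and call $Q_{\lambda/\mu}$ \textbf{$Q$-multiplicity-free} if $m(\lambda/\mu)\le1$.

Let $s_\alpha$ denote the Schur functions, and let $\langle\ ,\ \rangle$ be the scalar product for which they are orthonormal.
Let $\varphi$ be the ring homomorphism with $\varphi(s_{(r)})=Q_{(r)}$ for all $r$.
Put $S_\alpha=\varphi(s_\alpha)$, and let $g_{\beta\alpha}$ be the coefficient of $Q_\beta$ in $S_\alpha$.
The following facts are classical; see \cite[III.8 and its examples]{Macdonald} and \cite[Section 9]{Stembridge}.
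\begin{enumerate}[(F1)]
\item The coefficient of $Q_\beta$ in $\varphi(F)$ is $\langle F,P_\beta\rangle$.
\item If $D_{\lambda/\mu}$ is a translate of the ordinary Young diagram of $\alpha$, or of its rotation by $180^\circ$, then $Q_{\lambda/\mu}=S_\alpha$. Conjugating $\alpha$ does not change $S_\alpha$.
\item $P_{\delta_w}=s_{\delta_w}$.
\item $S_{(p,q)}=Q_{(p,q)}+Q_{(p+1,q-1)}$ for $p\ge q\ge1$, where $Q_{(p,p)}=0$.
\end{enumerate}
Here (F4) comes from comparing $S_{(p,q)}=Q_{(p)}Q_{(q)}-Q_{(p+1)}Q_{(q-1)}$ with the formula $Q_{(p,q)}=Q_{(p)}Q_{(q)}+2\sum_{i=1}^q(-1)^iQ_{(p+i)}Q_{(q-i)}$.
In particular,
\begin{equation}\label{small}
Q_{(1)}^2=2Q_{(2)},\qquad S_{(2,1)}=Q_{(2,1)}+Q_{(3)}.
\end{equation}

\subsection{Schubert classes and duality}\label{schubert}
Let $v_1,\ldots,v_N,v_1^*,\ldots,v_N^*$ be a hyperbolic basis of $\CC^{2N}$, let $V$ be the span of the $v_i$, and let $G=SO_{2N}(\CC)$.
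The orbit $X=G\cdot V$ is the maximal orthogonal Grassmannian, of dimension $\binom N2$.
It has one Schubert class $\sigma_\lambda$, of codimension $|\lambda|$, for each $\lambda\subseteq\delta_{N-1}$.

\begin{Th}[Pragacz \cite{Pragacz}]\label{pragacz}
For $\lambda,\mu,\nu\subseteq\delta_{N-1}$ we have
$$f^\lambda_{\mu\nu}=\int_X\sigma_{\delta_{N-1}\setminus\lambda}\,\sigma_\mu\,\sigma_\nu .$$
\end{Th}

By Kleiman's theorem \cite{Kleiman}, if the codimensions of three Schubert cells add up to $\dim X$, then their translates by a general element of $G^3$ meet transversally, and the number of common points is the integral of the product of their classes.

The symmetry of the integral gives, for $\mu\subseteq\lambda\subseteq\delta_n$,
\begin{equation}\label{dual}
Q_{\lambda/\mu}=Q_{(\delta_n\setminus\mu)/(\delta_n\setminus\lambda)}.
\end{equation}
This is the orthogonal transposition of \cite{DeWitt,Schure}.
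For $n=\lambda_1$ we call the shape on the right the \textbf{dual} of $\lambda/\mu$.
Duality is an involution on the pairs satisfying \eqref{weak}.
Note that $\lambda$ has one corner exactly if $\delta_{\lambda_1}\setminus\lambda$ is a staircase.

Write $J_w(F)$ for the coefficient of $Q_{\delta_w}$ in a linear combination $F$ of $Q$-functions.
Thus $f^\lambda_{\delta_w\nu}=J_w(Q_{\lambda/\nu})$.
By \eqref{dual} we have $Q_{\delta_w/\beta}=Q_{\delta_w\setminus\beta}$ for $\beta\subseteq\delta_w$.
Since $\ell(\beta)+\ell(\delta_w\setminus\beta)=w$, the powers of $2$ cancel in passing from $P$ to $Q$, and
\begin{equation}\label{pairing}
J_w(Q_\beta Q_\eta)=\begin{cases}1&\text{if }\beta\subseteq\delta_w\text{ and }\eta=\delta_w\setminus\beta,\\0&\text{otherwise.}\end{cases}
\end{equation}

We will describe Schubert cells through their tangent spaces at $V$, as in \cite[Section 1.2]{PurbhooSottile}.
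The cotangent space of $X$ at $V$ is $\bigwedge^2V$.
The stabilizer $H$ of $V$ in $G$ acts on it through its Levi factor $GL(V)$.
Call $h\in\RR^N$ \textbf{regular} if the numbers $|h_i|$ are distinct and nonzero.
Give $v_i$ the weight $h_i$ and $v_i^*$ the weight $-h_i$.
Ordering the basis by decreasing weight defines a flag, whose stabilizer $B_h\subset G$ is the Borel subgroup with the roots that are positive on $h$.
The orbit $\Omega_h=B_h\cdot V$ is a Schubert cell.
Its tangent space at $V$ is spanned by the $v_i^*\wedge v_j^*$ with $-h_i-h_j>0$, so its conormal space there is
\begin{equation}\label{conormal}
C_h=\operatorname{span}\{v_i\wedge v_j\mid i<j,\ h_i+h_j>0\}.
\end{equation}
If $h_i>0$, then $v_i$ has position $N-k_i$ in the flag, where $k_i=\#\{j\mid |h_j|<h_i\}$.
So, in the usual indexing, $\Omega_h$ has class $\sigma_{\pi(h)}$, where the parts of $\pi(h)$ are the nonzero numbers $k_i$.

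Every partition in $DP$ contained in $\delta_{N-1}$ is of the form $\pi(h)$.
Permuting the coordinates of $h$ does not change $\pi(h)$, and $\pi(-h)=\delta_{N-1}\setminus\pi(h)$.
If $h_1>\cdots>h_N$, then $D_{\pi(h)}=\{(i,j)\mid i<j,\ h_i+h_j>0\}$.
Hence \emph{dropping the $k$th largest coordinate of $h$ deletes line $k$ of $\pi(h)$}.

\section{Two relations for the coefficients $f^\lambda_{\mu\nu}$}

\begin{Lem}\label{deletion}
Let $\lambda'$ and $\mu'$ arise from $\lambda,\mu\in DP$ by deleting one line from each, not necessarily the same one.
If $|\lambda|-|\lambda'|\ge|\mu|-|\mu'|$, then $m(\lambda'/\mu')\le m(\lambda/\mu)$.
\end{Lem}
\begin{proof}
Let $f=f^{\lambda'}_{\mu'\nu'}>0$.
We will find $\nu$ with $f^\lambda_{\mu\nu}\ge f$.
Choose $N\ge2$ so large that $\lambda,\mu\subseteq\delta_N$ and both deleted lines are among the first $N+1$.
Then $\lambda',\mu',\nu'\subseteq\delta_{N-1}$.
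Put $p=|\lambda|-|\lambda'|$ and $q=|\mu|-|\mu'|$, so that $0\le q\le p\le N$.
We use the notation of Section \ref{schubert}, with a tilde when $N$ is replaced by $N+1$.

Take regular $\tilde h^1,\tilde h^2\in\RR^{N+1}$ with $\pi(-\tilde h^1)=\lambda$ and $\pi(\tilde h^2)=\mu$, in each case listing the coordinate of the deleted line last.
Dropping it gives $h^1,h^2\in\RR^N$ with $\pi(-h^1)=\lambda'$ and $\pi(h^2)=\mu'$.
Take a regular $h^3\in\RR^N$ with $\pi(h^3)=\nu'$.
Extend it to a regular $\tilde h^3=(h^3,t)$ such that exactly $p-q$ of the numbers $h^3_i+t$ are positive, and put $\nu=\pi(\tilde h^3)$.
For $k=1,2,3$ let $\Omega_k\subset X$ and $\tilde\Omega_k\subset\tilde X$ be the cells of $h^k$ and $\tilde h^k$, with conormal spaces $C_k$ and $\tilde C_k$.
By \eqref{conormal},
\begin{equation}\label{split}
\tilde C_k=C_k\oplus(U_k\wedge v_{N+1}),
\end{equation}
where the subspaces $U_1,U_2,U_3\subseteq V$ have dimensions $N-p$, $q$ and $p-q$.
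These add up to $N$.
So the codimensions of the $\Omega_k$ add up to $\dim X$, and those of the $\tilde\Omega_k$ to $\dim\tilde X$.
By Theorem \ref{pragacz}, the two intersection numbers are $f$ and $f^\lambda_{\mu\nu}$.

The embedding $\iota\colon X\to\tilde X$, $W\mapsto W\oplus\CC v_{N+1}$, is equivariant for $G\subset\tilde G$.
It maps $\Omega_k$ into $\tilde\Omega_k$, because $B_{h^k}\subset B_{\tilde h^k}$.
Consider
$$Z=\{(g_1,g_2,g_3,W)\in G^3\times X\mid W\in g_1\Omega_1\cap g_2\Omega_2\cap g_3\Omega_3\}.$$
We have $V\in g\Omega_k$ exactly if $g\in HB_{h^k}$.
So $Z$ is a homogeneous bundle over $X$ whose fibre $\prod_kHB_{h^k}$ is irreducible of codimension $\dim X$ in $G^3$.
Hence $Z$ is irreducible and $\dim Z=\dim G^3$.
Let $Z^\circ\subseteq Z$ be the open subset where the three cells $g_k\tilde\Omega_k$ are transverse at $\iota(W)$, that is, where their conormal spaces are independent.

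We claim that $Z^\circ\ne\emptyset$.
As $f>0$, some translates of the $\Omega_k$ meet transversally at a point, which we may move to $V$.
They are then translates by elements of $H$.
Thus $\bigwedge^2V=\bigoplus_kg_kC_k$ for some, and hence for a general, triple $(g_1,g_2,g_3)\in GL(V)^3$.
For a general triple we also have $V=\bigoplus_kg_kU_k$.
By \eqref{split} the spaces $g_k\tilde C_k$ are then independent, so $(g_1,g_2,g_3,V)\in Z^\circ$.

It follows that $\dim(Z\setminus Z^\circ)<\dim G^3$, so a general triple in $G^3$ is not in the projection of $Z\setminus Z^\circ$.
For such a triple, the $f$ common points of the $g_k\Omega_k$ give $f$ points of $\tilde X$ at which the $g_k\tilde\Omega_k$ meet transversally.
By the implicit function theorem these points persist when the triple is moved slightly in $\tilde G^3$.
A general nearby triple has exactly $f^\lambda_{\mu\nu}$ common points, so $f\le f^\lambda_{\mu\nu}$.
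\end{proof}

\begin{Co}\label{restrict}
Let $\lambda,\mu\in DP$, and let $K\subseteq L$ be sets of positive integers.
\begin{enumerate}[(a)]
\item We have $m(\lambda|_K/\mu)\le m(\lambda/\mu)$.
\item If $\mu\subseteq\lambda$, then $m(\lambda|_K/\mu|_L)\le m(\lambda/\mu)$.
\end{enumerate}
\end{Co}
\begin{proof}
Only finitely many lines contain boxes, and we apply Lemma \ref{deletion} to one at a time.
For (a), pair each line deleted from $\lambda$ with a line of $\mu$ of index greater than $\mu_1+1$, whose deletion changes nothing.
For (b), first delete the lines outside $L$ from both partitions.
Containment is preserved at each step, so the outer shape loses at least as many boxes as the inner one.
Then apply (a).
\end{proof}

\begin{Lem}\label{apart}
Let $\lambda=[a,b,c,d]$ and $\gamma=[c,d]$, and suppose $b+c\ge|\delta_w|$.
If $f^\lambda_{\delta_w\nu}\ne0$, then there are a partition $\alpha$ with at most $a$ rows and $b$ columns and a partition $\epsilon\subseteq\gamma$ in $DP$ such that
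$$f^\lambda_{\delta_w\nu}=J_w(S_\alpha Q_{\gamma/\epsilon})=\sum_{\beta\subseteq\delta_w}g_{\beta\alpha}\,f^\gamma_{\epsilon,\,\delta_w\setminus\beta}.$$
\end{Lem}
\begin{proof}
The box $(a,a+c+d)$ of $D_\lambda$ has $b$ boxes to its right and $c$ boxes below it.
If it were not in $D_\nu$, then $D_{\lambda/\nu}$ would have more than $b+c\ge|\delta_w|$ boxes.
So it lies in $D_\nu$, and $D_{\lambda/\nu}$ falls into two pieces with no common row or column.
One is a rotated Young diagram in the first $a$ rows and last $b$ columns.
The other lies in the last $c$ rows and is a translate of some $D_{\gamma/\epsilon}$.
Thus $Q_{\lambda/\nu}=S_\alpha Q_{\gamma/\epsilon}$ by (F2), and \eqref{pairing} gives the sum.
\end{proof}

\section{The $Q$-multiplicity-free skew Schur $Q$-functions}

We begin with four shapes that account for all multiplicities.
The third and the dual of the fourth occur among the examples of \cite{Schure}.

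\begin{Lem}\label{seeds}
We have $m(\lambda/\mu)\ge2$ if $\lambda/\mu$ is one of
$$(3,1)/(2),\qquad(5,3,1)/\delta_2,\qquad[2,2,2,2]/\delta_3,\qquad[3,3,3,1]/\delta_4 .$$
\end{Lem}
\begin{proof}
We use \eqref{small} and \eqref{pairing}.
The first diagram consists of two isolated boxes, so its function is $Q_{(1)}^2=2Q_{(2)}$.
The diagram of $(5,3,1)/(4,2)$ consists of three isolated boxes, so
$$f^{(5,3,1)}_{\delta_2,(4,2)}=J_2(Q_{(1)}^3)=2J_2(Q_{(2)}Q_{(1)})=2.$$
The diagram of $(7,6,3,2)/(6,4,2)$ consists of two rotated Young diagrams of $(2,1)$, so
$$f^{[2,2,2,2]}_{\delta_3,(6,4,2)}=J_3\big((Q_{(2,1)}+Q_{(3)})^2\big)=2.$$
The diagram of $(9,8,7,3,2,1)/(8,6,4,2)$ consists of a rotated Young diagram of $(3,2,1)$ and a translate of $D_{\delta_3/(2)}$, so
$$f^{[3,3,3,1]}_{\delta_4,(8,6,4,2)}=J_4(S_{(3,2,1)}Q_{(3,1)})=g_{(4,2),(3,2,1)}.$$
Since $S_{(3,2,1)}=Q_{(5,3,1)/\delta_2}$ by (F2), this is the coefficient $2$ found for the second shape.
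\end{proof}

\begin{Lem}\label{onestair}
Suppose that \eqref{weak} holds, $\lambda$ has at least two corners, and $\mu$ is not a staircase.
Then $m(\lambda/\mu)\ge2$.
\end{Lem}
\begin{proof}
The last columns of $D_\lambda$ and $D_\mu$ are $N=\lambda_1+1$ and $j=\mu_1+1<N$.
As $\mu$ is not a staircase, $j-1>\ell(\mu)\ge1$.
Let $i$ be the first row of $D_\lambda$ with no box in column $N$.
As $\lambda$ has at least two corners, $2\le i\le\ell(\lambda)$.
Put $t=\max\{i,\ell(\mu)+1\}$.
Row $t$ of $D_\lambda$ is nonempty and ends before column $N$.
Hence $1<t<t+1<N$, and $K=\{1,t,t+1,N\}$ gives $\lambda|_K=(3,1)$.

If $t<j$, take $L=K$; the surviving boxes of $D_\mu$ are $(1,t)$ and $(1,t+1)$.
If $t\ge j$, take $L=K\cup\{j-1,j\}$; the surviving boxes are $(1,j-1)$ and $(1,j)$.
In both cases $\mu|_L=(2)$, so Corollary \ref{restrict}(b) and Lemma \ref{seeds} apply.
\end{proof}

\begin{Lem}\label{excluded}
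Let $w<\ell(\lambda)$.
Then $m(\lambda/\delta_w)\ge2$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\lambda$ has at least three corners and $w\ge2$;
\item $\lambda=[a,b,c,d]$ with $a,b,c,d\ge2$, and $w\ge3$;
\item $\lambda=[a,b,c,1]$ with $a,b,c\ge3$, and $4\le w\le a+c-2$.
\end{enumerate}
\end{Lem}
\begin{proof}
The boxes of $\delta_w$ are all $(i,j)$ with $i<j\le w+1$.
Suppose that $u\le w$ and that $K$ contains at most $u+1$ of the numbers $1,\ldots,w+1$.
Enlarge $K$ to a set $L$ containing exactly $u+1$ of them.
Then $\delta_w|_L=\delta_u$, so $m(\lambda|_K/\delta_u)\le m(\lambda/\delta_w)$ by Corollary \ref{restrict}(b).
We choose $K$ and $u$ so as to reach a shape of Lemma \ref{seeds}.

(a) Let $K$ consist of the rows and columns of three corners, so that $\lambda|_K=(5,3,1)$.
The three columns exceed $\ell(\lambda)\ge w+1$, so we can take $u=2$.

(b) Let $K$ contain two lines from each group of Example \ref{groups}, so that $\lambda|_K=[2,2,2,2]$.
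Only four of them are at most $a+c$, and $w+1\le a+c$, so we can take $u=3$.

(c) Let $K$ contain the single line of the third group and three lines from each other group, among them line $a+c$.
Then $\lambda|_K=[3,3,3,1]$.
Only five of these lines are at most $a+c-1$, and $w+1\le a+c-1$, so we can take $u=4$.
\end{proof}

We turn to the shapes without multiplicities.
Part (b) of the next lemma is contained in the classification of \cite{ShawvW}; we include a direct proof.

\begin{Lem}\label{gfree}
We have $g_{\beta\alpha}\le1$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\alpha$ has at most two rows or at most two columns;
\item $\beta=\delta_w\setminus\eta$ for some $w$, where $\ell(\eta)\le1$ or $\eta=(2,1)$.
\end{enumerate}
Every $\beta\subseteq\delta_3$ in $DP$ is of the form in (b).
\end{Lem}
\begin{proof}
Part (a) follows from (F2) and (F4).
In (b) we have $Q_\eta=\varphi(F)$, where $F=s_{(r)}$ with $r\ge0$ or, by \eqref{small}, $F=s_{(2,1)}-s_{(3)}$.
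By \eqref{pairing}, (F1) and (F3),
$$g_{\beta\alpha}=J_w(S_\alpha Q_\eta)=\langle s_\alpha F,s_{\delta_w}\rangle=\langle F,s_{\delta_w/\alpha}\rangle,$$
where $s_{\delta_w/\alpha}$ is an ordinary skew Schur function.
For $F=s_{(r)}$ this is at most $1$ by Pieri's rule.
In the other case we may assume that the ordinary skew diagram $\delta_w/\alpha$ has three boxes.
If they lie in different rows and columns, then $s_{\delta_w/\alpha}=s_{(3)}+2s_{(2,1)}+s_{(1,1,1)}$ and the scalar product is $1$.
Otherwise the diagram has at most three standard tableaux, so $s_{(2,1)}$, which has two, occurs at most once.

For the last assertion, $(3)=\delta_3\setminus(2,1)$, and every other $\beta\subseteq\delta_3$ is a staircase with at most one part removed.
\end{proof}

By Example \ref{groups} and Corollary \ref{restrict}(a), the number $m([a,b,c,d]/\delta_w)$ is weakly increasing in $b$ and in $c$.
To bound it from above, we may therefore enlarge either parameter until Lemma \ref{apart} applies.

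\begin{Lem}\label{free1}
Let $w\ge0$.
Then $m(\lambda/\delta_w)\le1$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\lambda=[a,b,1,d]$;
\item $\lambda=[a,b]$;
\item $\lambda=[a,b,c,1]$, and $\min\{a,b,c\}\le2$ or $w\le3$.
\end{enumerate}
\end{Lem}
\begin{proof}
Case (b) follows from (a), because $[a,b]$ is a restriction of $[a,b,1,1]$.
In (a), and in (c) when $c\le2$, enlarge $b$.
In the rest of (c), enlarge $c$.
This preserves the hypotheses, and we may use Lemma \ref{apart}.

In (a), $\gamma$ is a single row, so $Q_{\gamma/\epsilon}=Q_\eta$ with $\ell(\eta)\le1$.
In (c), $\gamma=\delta_c$, so $Q_{\gamma/\epsilon}=Q_\eta$ with $\eta=\delta_c\setminus\epsilon$.
Thus every nonzero $f^\lambda_{\delta_w\nu}$ equals a single number $g_{\beta\alpha}$, where $\beta=\delta_w\setminus\eta$.
Lemma \ref{gfree}(b) bounds it by $1$ in case (a), and in case (c) when $c\le2$ or $w\le3$.
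Lemma \ref{gfree}(a) does so when $a\le2$ or $b\le2$.
\end{proof}

\begin{Lem}\label{free2}
We have $m([a,b,c,d]/\delta_w)\le1$ in each of the following cases:
\begin{enumerate}[(a)]
\item $a=1$ or $b=1$ or $w\le2$;
\item $d=1$ and $w=a+c-1$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Enlarge $c$ and use the sum in Lemma \ref{apart}.
At most one $\beta\subseteq\delta_w$ has $g_{\beta\alpha}\ne0$.
Indeed, $S_\alpha=Q_{(|\alpha|)}$ if $a=1$ or $b=1$, and for $w\le2$ the possible $\beta$ have different sizes.
For this $\beta$ we have $g_{\beta\alpha}\le1$ by Lemma \ref{gfree}, and $\theta=\delta_w\setminus\beta$ is a staircase with at most one part removed.

It remains to see that $m(\gamma/\theta)\le1$, where $\gamma=[c,d]$.
We may assume $\theta\subseteq\gamma$.
With $n=c+d-1$, equation \eqref{dual} gives $Q_{\gamma/\theta}=Q_{(\delta_n\setminus\theta)/\delta_{d-1}}$.
The parts of $\delta_n\setminus\theta$ are $\theta_1+1,\ldots,n$ and at most one smaller number.
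So this partition is empty, has one corner, or is of the form $[a',b',1,d']$.
The claim is trivial in the first case and follows from Lemma \ref{free1} in the other two.

(b) Here the skew diagram is a translate of the Young diagram of $((b+1)^a,1^c)$.
The conjugate partition is $(a+c,a^b)$, whose Young diagram is a translate of $D_{[1,c,b,a]/\delta_b}$.
So the claim follows from (F2) and (a).
\end{proof}

We can now assemble the classification.

\begin{Th}[Schure]\label{main}
Let $\lambda,\mu\in DP$ be such that $D_{\lambda/\mu}$ is basic.
Then $Q_{\lambda/\mu}$ is $Q$-multiplicity-free if and only if at least one of the following holds, where all parameters are positive integers:
\begin{enumerate}[(i)]
\item $\mu\in\{\emptyset,(1)\}$;
\item $\lambda=[a,b]$ with $b\in\{1,2\}$;
\item $\lambda=[a,b]$ and $\mu=[w,x,y,1]$, where $w=1$ or $x=1$ or $b\le3$ or $a+b-w-x-y-1=1$;
\item $\lambda=[a,b,c,d]$ with $d\ne1$ and $\mu=\delta_w$, where $1\in\{a,b,c\}$ or $w\le2$;
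\item $\lambda=[a,b,c,1]$ and $\mu=\delta_w$, where $a\le2$ or $b\le2$ or $c\le2$ or $w\le3$ or $w=a+c-1$;
\item $\lambda=[a,b]$ and $\mu=[w,x]$, where $2\le b\le4$ or $w\le2$ or $x\le3$ or $a=w+1$ or $a+b-w-x\le2$.
\end{enumerate}
\end{Th}
\begin{proof}
We prove this for all pairs satisfying \eqref{weak}.
First we check that the list is closed under duality.
Duality exchanges (i) and (ii), and (ii) contains the shapes in (iii) and (vi) with $b=1$.
For $b\ge2$ it gives the correspondences
\begin{align*}
[a,b]/[w,x,y,1]\ &\longleftrightarrow\ [a+b-w-x-y-1,\,w,\,x,\,y+1]/\delta_{b-1},\\
[a,b]/[w,x]\ &\longleftrightarrow\ [a+b-w-x,\,w,\,x-1,\,1]/\delta_{b-1}\qquad(x\ge2),\\
[a,b]/[w,1]\ &\longleftrightarrow\ [a+b-w-1,\,w+1]/\delta_{b-1}.
\end{align*}
The first matches the conditions of (iii) with those of (iv).
The second matches (vi) for $x\ge2$ with (v); here $a=w+1$ is equivalent to $b-1=(a+b-w-x)+(x-1)-1$.
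The third preserves (vi) for $x=1$.
By \eqref{dual}, we may therefore replace any shape by its dual.

Suppose $m(\lambda/\mu)\le1$.
By Lemma \ref{onestair}, $\mu$ is a staircase or $\lambda$ has one corner.
After dualizing if necessary, we have $\mu=\delta_w$, and $w<\ell(\lambda)$ by \eqref{weak}.
If $w\le1$, then (i) holds, so let $w\ge2$.
If $\lambda$ has one corner, then (vi) holds with $x=1$.
Otherwise $\lambda=[a,b,c,d]$ by Lemma \ref{excluded}(a), and $w\le a+c-1$.
Now Lemma \ref{excluded}(b) gives (iv) if $d\ne1$, and Lemma \ref{excluded}(c) gives (v) if $d=1$.

Conversely, up to duality every shape in the list belongs to (i), (iv) or (v), or has the form $[a,b]/\delta_w$.
In case (i) we have $Q_{\lambda/\emptyset}=Q_\lambda$, and $f^\lambda_{(1)\nu}=J_1(Q_{\lambda/\nu})\le1$ because the function of a single box is $Q_{(1)}$.
The other shapes are covered by Lemmas \ref{free1} and \ref{free2}.
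\end{proof}

\end{document}
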